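\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\BF}{BF}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\coker}{coker}

\title[Finite tensor categories and Leavitt algebras]{Finite tensor categories as endomorphisms of Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M05; Secondary 16S88, 46L37}
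\keywords{tensor categories, Leavitt algebras, Cuntz algebras}

\begin{document}

\begin{abstract}
We prove that every finite tensor category over an algebraically closed field is a full subcategory of the category of endomorphisms of the Leavitt algebra $L_n$, for infinitely many $n$. Neither semisimplicity nor unitarity is assumed. For finite categories, this confirms an expectation of Evans and Gannon about logarithmic conformal field theory. We also show that a single Leavitt path algebra, on a graph with three vertices, realizes all finite tensor categories by unital endomorphisms, and that every unitary fusion category is realized by polynomial endomorphisms of Cuntz algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Leavitt algebra $L_n$ is the universal algebra with generators $s_1,\dots,s_n$ and $s_1^*,\dots,s_n^*$ satisfying $s_i^*s_j=\delta_{ij}$ and $\sum_i s_is_i^*=1$. Over $\mathbb{C}$ it is the dense polynomial subalgebra of the Cuntz algebra $\mathcal{O}_n$. These algebras are one of the main tools for constructing new tensor categories. An endomorphism of $L_n$ is given by finitely many coefficients, and composition is associative, so the pentagon equation is replaced by a few identities among the generators.

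The method was introduced by Izumi for unitary fusion categories \cite{Izu93,Izu01}. Evans and Gannon passed from $\mathcal{O}_n$ to $L_n$ and used it to construct non-unitary ones \cite{EG17}. It has recently produced infinite families of near-group and Haagerup--Izumi categories \cite{RW26,Hua26,GSY26}. In each of these cases the generators of the algebra come from the decomposition of $\rho\otimes\rho$ for one simple object $\rho$, and the argument depends on the special form of the fusion rules. Evans and Gannon raised the question of how far the method reaches. In particular, they expected that it would also realize the non-semisimple tensor categories of logarithmic conformal field theory \cite{EG17}.

The general results known so far either require unitarity or do not lead to a Leavitt algebra. Izumi realized finite depth subfactors on Cuntz--Krieger algebras \cite{Izu98}. Kitamura showed that every countable unitary tensor category has an outer action on $\mathcal{O}_2$ \cite{Kit24}. His proof identifies the algebra by the Kirchberg--Phillips theorem, and so gives no control over the polynomial subalgebra. Without unitarity, there are tensor functors into categories of bimodules \cite{Ost03,Hai02}. The standard such functor for a fusion category, with values in bimodules over a semisimple algebra, is rarely full.

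We show that the method reaches every finite tensor category. By a \emph{realization} of $\C$ on an algebra $R$ we mean an exact, fully faithful monoidal functor from $\C$ to the category of endomorphisms of $R$ (Definition \ref{def:real}).

\begin{theorem}\label{main1}
Every finite tensor category over an algebraically closed field has a realization on the Leavitt algebra $L_n$ for infinitely many $n$. The endomorphisms which occur are direct summands of unital endomorphisms.
\end{theorem}

For instance, the category of modules over the triplet vertex operator algebra $\mathcal{W}_p$ is realized on $L_{4p^3}$. For $K$-theoretic reasons no fixed $n\geq3$ can serve for all categories. There is nevertheless a fixed algebra which does. Let $L_{2-}$ be the Leavitt path algebra of the graph with adjacency matrix
\begin{equation}\label{splice}
\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix},
\end{equation}
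known as the Cuntz splice of $L_2$.

\begin{theorem}\label{main2}
Every finite tensor category over an algebraically closed field has a realization on $L_{2-}$ in which all nonzero objects are sent to unital endomorphisms.
\end{theorem}

The C$^*$-completion of $L_{2-}$ is isomorphic to $\mathcal{O}_2$ \cite{Ror95}, so this is an algebraic counterpart of Kitamura's theorem. We do not decide whether $L_2$ itself works for all categories, although it does for a large class (Proposition \ref{L2}).

In the unitary case the construction survives completion. An endomorphism of $\mathcal{O}_n$ is called \emph{polynomial} if it preserves $L_n$.

\begin{theorem}\label{main3}
Every unitary fusion category has a unitary realization by polynomial $*$-endomorphisms of $\mathcal{O}_n$, for infinitely many $n$.
\end{theorem}

The proofs combine several known ideas. We adjoin to $\C$ an isomorphism $U\otimes P\cong U$ for a projective object $P$, as in the construction of Doplicher and Roberts \cite{DR89}. Tensoring with $P$ factors through a semisimple category, a phenomenon familiar from $2$-representation theory \cite{KMMZ19}. This makes the resulting algebra a Leavitt path algebra, even if $\C$ is not semisimple. Intertwiners are computed by a form of Ocneanu's compactness argument (see \cite{EK98}). Finally, we choose $P$, or a matrix of projective objects, so that the graph has prescribed flow equivalence invariants. Matrices over group rings are used in a similar way by Boyle and Sullivan \cite{BS05}, and modules over fusion rings by Kitamura \cite{Kit24}.

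Section 2 recalls what we need about tensor categories, endomorphisms, and Leavitt path algebras.

Section 3 constructs a realization from a matrix of projective objects.

Section 4 chooses this matrix and proves the three theorems above.

Section 5 treats examples, including the triplet categories and realizations on $L_2$.

\section{Background}

\subsection{Finite tensor categories}
Throughout, $k$ is an algebraically closed field of any characteristic. A finite tensor category $\C$ is a rigid $k$-linear monoidal category with simple unit $\one$, which is equivalent as a linear category to the finite-dimensional modules over a finite-dimensional algebra. A fusion category is a semisimple one. We suppress associativity and unit constraints.

We use the following facts from \cite[Chapters 4 and 6]{EGNO}. The tensor product is exact in each variable. The tensor product of two nonzero morphisms is nonzero. The tensor product of a projective object with any object, in either order, is projective.

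We write $\Gr(\C)$ for the Grothendieck ring, whose basis is the set of simple objects, and $[X:S]$ for the multiplicity of a simple object $S$ in a composition series of $X$. We write $K_0(\C)$ for the free abelian group on the indecomposable projective objects. It is a $\Gr(\C)$-bimodule, and the natural map $K_0(\C)\to\Gr(\C)$ is a bimodule map. The Frobenius--Perron dimension $\FP\colon\Gr(\C)\to\mathbb{R}$ is a ring homomorphism which is positive on nonzero objects.

\begin{definition}
An object is \emph{ample} if it is projective and contains every indecomposable projective object at least twice as a direct summand.
\end{definition}

\begin{lemma}\label{ample}
If $P$ is ample and $X\neq0$, then $X\otimes P$ and $P\otimes X$ are ample.
\end{lemma}

\begin{proof}
Let $S$ be simple. The multiplicity of its projective cover in $X\otimes P$ is $\dim\Hom(X\otimes P,S)=\dim\Hom(P,X'\otimes S)$, where $X'$ is the appropriate dual of $X$. This is at least twice the length of the nonzero object $X'\otimes S$. The other order is the same.
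\end{proof}

\subsection{The category $\End(R)$}
Let $R$ be a unital $k$-algebra. The objects of $\End(R)$ are the $k$-algebra endomorphisms of $R$, not necessarily unital. Its morphisms are the intertwiners
$$\Hom(\rho,\sigma)=\{x\in\sigma(1)R\rho(1): x\rho(a)=\sigma(a)x \text{ for all } a\in R\}.$$
The identity morphism of $\rho$ is $\rho(1)$. The tensor product is $\rho\otimes\sigma=\rho\circ\sigma$ on objects, and $x\otimes y=x\rho(y)$ for $x\in\Hom(\rho,\rho')$ and $y\in\Hom(\sigma,\sigma')$. Non-unital endomorphisms play the role of the idempotent completion used in \cite{EG17}.

\begin{definition}\label{def:real}
A \emph{realization} of $\C$ on $R$ is a $k$-linear, fully faithful monoidal functor $\C\to\End(R)$, $X\mapsto\rho_X$, such that the functor $X\mapsto\rho_X(1)R$ to right $R$-modules is exact. It is \emph{unital} if $\rho_X(1)=1$ for all $X\neq0$.
\end{definition}

When $\C$ is unitary and $R$ is a C$^*$-algebra, a realization is \emph{unitary} if it is a $*$-functor with values in $*$-endomorphisms and its monoidal structure maps are unitary.

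\subsection{Leavitt path algebras}
Let $E$ be a finite directed graph with vertex set $E^0$. An edge $e$ runs from $o(e)$ to $t(e)$, and $A_{vw}$ is the number of edges from $v$ to $w$. We only consider \emph{irreducible} graphs, meaning strongly connected graphs which have an edge and are not a single cycle.

The Leavitt path algebra $L(E)$ is generated by orthogonal idempotents $p_v$ with sum $1$, and by elements $s_e\in p_{o(e)}L(E)p_{t(e)}$ and $s_e^*\in p_{t(e)}L(E)p_{o(e)}$, subject to
\begin{equation}\label{CK}
s_e^*s_{e'}=\delta_{e,e'}\,p_{t(e)},\qquad \sum_{o(e)=v}s_es_e^*=p_v .
\end{equation}
It is a simple algebra \cite{AA05}. For a path $\mu=e_1\cdots e_a$ we put $s_\mu=s_{e_1}\cdots s_{e_a}$ and $s_\mu^*=s_{e_a}^*\cdots s_{e_1}^*$. Over $\mathbb{C}$, $L(E)$ is a dense $*$-subalgebra of the graph C$^*$-algebra $C^*(E)$, which is universal for the same relations.

The Bowen--Franks group $\BF(E)$ is the abelian group with generators $\delta_v$, $v\in E^0$, and relations $\delta_v=\sum_wA_{vw}\delta_w$. We put $\det(E)=\det(I-A)$. A \emph{diagonal idempotent} is a sum $p=\sum_\mu s_\mu s_\mu^*$ over some paths of the same length. It has a class $[p]=\sum_\mu\delta_{t(\mu)}$ in $\BF(E)$. In particular, $[1]=\sum_v\delta_v$.

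\begin{theorem}[{\cite[Theorem 6.2]{Mat15}}]\label{flow}
Let $E$ and $F$ be irreducible graphs with $\det(E)=\det(F)$, and let $p\in L(E)$ be a nonzero diagonal idempotent. Suppose that some isomorphism $\BF(E)\to\BF(F)$ sends $[p]$ to $[1]$. Then the $k$-algebras $pL(E)p$ and $L(F)$ are isomorphic. For $k=\mathbb{C}$ there is a $*$-isomorphism between them which extends to $pC^*(E)p\cong C^*(F)$.
\end{theorem}

Matui states this for groupoids: the groupoid of $E$, restricted to the clopen set defined by $p$, is isomorphic to the groupoid of $F$. The form above follows because $L(E)$ is the Steinberg algebra of that groupoid \cite{CS15}, and $C^*(E)$ is its C$^*$-algebra. The theorem rests on Franks's classification up to flow equivalence \cite{Fra84}. The algebraic statement for $p=1$ is also proved in \cite{ALPS11}.

The graph with one vertex and $n\geq2$ loops gives $L_n$. It has determinant $1-n$, and its Bowen--Franks group is $\Z/(n-1)$, generated by $[1]$. The graph \eqref{splice} has determinant $1$ and trivial Bowen--Franks group.

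\section{Construction of endomorphisms}

In this section we fix a finite tensor category $\C$ and a $d\times d$ matrix $G=(G_{\alpha\beta})$ of ample objects. Let $\M=\C^d$, whose objects are rows $U=(U_1,\dots,U_d)$. It is a left $\C$-module category. Define $T\colon\M\to\M$ by
$$(TU)_\beta=\bigoplus_\alpha U_\alpha\otimes G_{\alpha\beta}.$$
This functor is exact and faithful, and its values are projective. It satisfies $T(X\otimes U)=X\otimes TU$ for $X\in\C$. We denote by $[T]$ the induced endomorphism of $\Gr(\M)=\Gr(\C)^d$.

\subsection{Adjoining an isomorphism}
We enlarge $\M$ to a category $\D$ with the same objects, in which $TU$ is isomorphic to $U$. Put
$$\D(U,V)=\bigoplus_{j\in\Z}\D_j(U,V),\qquad \D_j(U,V)=\varinjlim_a\ \Hom_\M(T^aU,T^{a+j}V),$$
where the connecting maps are $f\mapsto Tf$. These maps are injective.

A morphism $f\colon T^aU\to T^bV$ of $\M$ defines an element $[f]\in\D_{b-a}(U,V)$, which we say has \emph{level} $(a,b)$. An element of level $(a,b)$ also has level $(a+1,b+1)$. Composition is defined by choosing representatives of matching levels, so that levels $(a,b)$ and $(b,c)$ compose to level $(a,c)$. The morphisms of level $(0,0)$ form a copy of $\M$ inside $\D$.

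The identity of $TU$, read at level $(0,1)$, is an isomorphism $\tau_U\in\D_1(TU,U)$. For $g\colon U\to V$ in $\M$ we have
\begin{equation}\label{tau}
g\,\tau_U=\tau_V\,Tg .
\end{equation}
The functor $T$ sends a short exact sequence to a short exact sequence of projective objects. Therefore every short exact sequence in $\M$ becomes split exact in $\D$.

The formula $1_X\otimes[f]=[1_X\otimes f]$ makes $\D$ a left $\C$-module category. The action preserves degrees, and $1_X\otimes\tau_U=\tau_{X\otimes U}$.

\subsection{Generators and relations}
Let $\{S_v\}_{v\in E^0}$ be the simple objects of $\M$, let $P_v\to S_v$ be their projective covers, and put $Q_v=TS_v$. Since $Q_v$ is projective, we can choose a section $\gamma_v\colon Q_v\to TP_v$ of the epimorphism $TP_v\to TS_v$.

\begin{lemma}\label{factor}
For $U\in\M$, the morphism
$$\Phi_U\colon\bigoplus_w\Hom_\M(P_w,U)\otimes_kQ_w\longrightarrow TU$$
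whose restriction to $f\otimes Q_w$ is $Tf\circ\gamma_w$ is an isomorphism.
\end{lemma}

\begin{proof}
Both sides are exact functors of $U$, and $\Phi$ is natural. For $U=S_v$, the left side is $Q_v$ and $\Phi_U$ is the identity. The claim follows from the five lemma by induction on the length of $U$.
\end{proof}

Let $E$ be the graph with vertex set $E^0$ and
$$A_{vw}=[Q_v:S_w]=\dim\Hom_\M(P_w,Q_v)$$
edges from $v$ to $w$. Lemma \ref{ample} gives $A_{vw}\geq2$, so $E$ is irreducible. Its invariants are
\begin{equation}\label{inv}
\BF(E)=\coker(1-[T]),\qquad\det(E)=\det(1-[T]),
\end{equation}
where $\delta_v$ corresponds to $S_v$. Thus each object $U$ has a class $[U]\in\BF(E)$.

Label a basis $\{f_e\}$ of $\Hom_\M(P_w,Q_v)$ by the edges $e$ from $v$ to $w$, and put
$$s_e=\tau_{Q_v}\circ Tf_e\circ\gamma_w\in\D_1(Q_w,Q_v).$$
By Lemma \ref{factor}, the $s_e$ with $o(e)=v$ are the components of an isomorphism
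\begin{equation}\label{Qv}
\bigoplus_{o(e)=v}Q_{t(e)}\longrightarrow Q_v
\end{equation}
in $\D$. Let $s_e^*$ be the components of its inverse. Then $s_e$ has level $(0,1)$ and $s_e^*$ has level $(1,0)$. Put $Q=\bigoplus_vQ_v$, and let $p_v$ be the projection onto $Q_v$.

\begin{lemma}\label{leavitt}
These elements define an isomorphism $L(E)\cong\D(Q,Q)$.
\end{lemma}

\begin{proof}
The relations \eqref{CK} say that \eqref{Qv} is invertible with the given inverse. We therefore have a unital homomorphism from $L(E)$ to the nonzero algebra $\D(Q,Q)$. It is injective because $L(E)$ is simple. Let $L'$ be its image.

First let $g\colon Q_v\to Q_{v'}$ be a morphism of $\M$, and let $e$ be an edge from $v$ to $w$. By \eqref{tau},
$$gs_e=\tau_{Q_{v'}}\circ T(gf_e)\circ\gamma_w .$$
Expanding $gf_e$ in the basis of $\Hom_\M(P_w,Q_{v'})$, we see that $gs_e$ is a linear combination of elements $s_{e'}$. Hence $g=\sum_{o(e)=v}gs_es_e^*$ lies in $L'$.

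Now let $x\in\D(Q_v,Q_{v'})$ have level $(a,b)$. Let $\mu$ run over the paths of length $a$ starting at $v$, and $\nu$ over the paths of length $b$ starting at $v'$. Each $s_\nu^*xs_\mu$ has level $(0,0)$, so it lies in $L'$ by the previous paragraph. Hence so does
$$x=\sum_{\mu,\nu}s_\nu(s_\nu^*xs_\mu)s_\mu^* . \qedhere$$
\end{proof}

\begin{lemma}\label{objects}
The following hold in $\D$.
\begin{enumerate}
\item Every object $U$ is isomorphic to $\bigoplus_vQ_v^{\oplus[U:S_v]}$.
\item If $V\neq0$, then for every $U$ there is $W\neq0$ with $V\cong U\oplus W$.
\item Every element of $\BF(E)$ is the class of a nonzero object, and two nonzero objects with the same class are isomorphic.
\item If $B\neq0$, then $\D(B,B)\cong pL(E)p$ for a nonzero diagonal idempotent $p$ with $[p]=[B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Combine $\tau_U$ with Lemma \ref{factor}.

(2) Apply \eqref{Qv} repeatedly to the decomposition of $V$ in (1). Since $A_{vw}\geq2$, the multiplicity of every $Q_w$ becomes arbitrarily large.

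(3) For a fixed $v$, the relation $\sum_wA_{vw}\delta_w-\delta_v=0$ has positive coefficients. So every element of $\BF(E)$ is represented by a positive vector, which proves the first claim.

For the second, let $\Sigma$ be the commutative semigroup of isomorphism classes of nonzero objects. By (2), every equation $y+z=x$ in $\Sigma$ can be solved for $z$, so $\Sigma$ is a group. By \eqref{Qv} there is a homomorphism $\BF(E)\to\Sigma$ sending $\delta_v$ to $Q_v$. By (1), it sends $[U]$ to the isomorphism class of $U$.

(4) Choose distinct paths $\mu$ of the same large length, with exactly $[B:S_w]$ of them ending at $w$ for each $w$. By (1), the $s_\mu$ identify $B$ with the summand of $Q$ cut out by $p=\sum_\mu s_\mu s_\mu^*$. Now use Lemma \ref{leavitt}.
\end{proof}

By part (2), a natural transformation between additive functors on $\D$ is determined by its value on any one nonzero object.

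\subsection{Intertwiners}
The next lemma shows that passing from $\M$ to $\D$ creates no new morphisms between objects of $\C$. Put $U_0=(\one,0,\dots,0)\in\M$.

\begin{lemma}\label{full}
Let $X,Y\in\C$. Every natural transformation $\eta$ from $X\otimes-$ to $Y\otimes-$, as functors on $\D$, has the form $\eta_U=\phi\otimes1_U$ for a unique $\phi\in\Hom_\C(X,Y)$.
\end{lemma}

\begin{proof}
Uniqueness follows by taking $U=U_0$. The action of $\C$ preserves degrees, so the homogeneous components of $\eta$ are again natural. We may therefore assume that $\eta$ is homogeneous of degree $j$. We must show that it has the stated form if $j=0$, and vanishes otherwise. Let $(a,b)$ be the lowest level of degree $j$, namely $(0,j)$ if $j\geq0$ and $(-j,0)$ if $j<0$.

Naturality with respect to $\tau_U$ gives
\begin{equation}\label{shift}
\eta_{TU}=\tau_{Y\otimes U}^{-1}\,\eta_U\,\tau_{X\otimes U}.
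\end{equation}
This has two consequences. If $f$ represents $\eta_U$ at some level, then $Tf$ represents $\eta_{TU}$ at the same level. If $f$ represents $\eta_U$ at level $(a'+1,b'+1)$, then $f$ itself represents $\eta_{TU}$ at level $(a',b')$.

\emph{Step 1: $\eta_{U_0}$ has level $(a,b)$.} It has level $(a+m,b+m)$ for some $m\geq1$. Hence $\eta_V$ has level $(a,b)$ for $V=T^mU_0$. The first entry of $V$ is ample, so there is an epimorphism $\pi\colon V\to U_0$ in $\M$. Let $K$ be its kernel. The morphism
$$\eta_{U_0}(1_X\otimes\pi)=(1_Y\otimes\pi)\eta_V$$
has level $(a,b)$. Let $g\colon X\otimes T^aV\to Y\otimes T^bU_0$ be its representative.

The left side vanishes on $X\otimes K$. Since $T$ is faithful, $g$ vanishes on $X\otimes T^aK$. By exactness, $g=f\circ(1_X\otimes T^a\pi)$ for a morphism
$$f\colon X\otimes T^aU_0\longrightarrow Y\otimes T^bU_0$$
of $\M$. Thus $(\eta_{U_0}-[f])(1_X\otimes\pi)=0$. As $\pi$ is a split epimorphism in $\D$, we get $\eta_{U_0}=[f]$.

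\emph{Step 2: the case $j=0$.} Here $f$ is a morphism $\phi\colon X\to Y$ of $\C$. The natural transformations $\eta$ and $\phi\otimes-$ agree on $U_0$, so they are equal.

\emph{Step 3: the case $j\neq0$.} Put $W=T^{|j|}U_0$, and let $H$ be its first entry. The object $H$ is ample, so it has an idempotent endomorphism $\varepsilon\neq0,1$. We regard $\varepsilon$ as an endomorphism of $W$ which is zero on the other entries. By \eqref{shift}, $\eta_W$ is represented at level $(a,b)$ by $T^{|j|}f$. The first entry of $T^{|j|}W$ contains $H\otimes H$ as a direct summand, on which $T^{|j|}\varepsilon$ acts as $\varepsilon\otimes1_H$.

If $j>0$, then $f$ is a morphism $\phi\colon X\to Y\otimes H$. The first entry of $T^jf$ is $\phi\otimes1_H$, with values in $Y\otimes H\otimes H$. Naturality of $\eta_W$ with respect to $\varepsilon$ reads
$$\phi\otimes\varepsilon=\big((1_Y\otimes\varepsilon)\phi\big)\otimes1_H .$$
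Composing on the right with $1_X\otimes(1-\varepsilon)$ gives $\big((1_Y\otimes\varepsilon)\phi\big)\otimes(1-\varepsilon)=0$. Hence $(1_Y\otimes\varepsilon)\phi=0$. The same holds with $1-\varepsilon$ in place of $\varepsilon$, so $\phi=0$.

If $j<0$, then $f$ is a morphism $\phi\colon X\otimes H\to Y$. On the summand $X\otimes H\otimes H$, naturality reads
$$\phi\otimes\varepsilon=\big(\phi(1_X\otimes\varepsilon)\big)\otimes1_H .$$
Composing on the left with $1_Y\otimes(1-\varepsilon)$ gives $\phi(1_X\otimes\varepsilon)=0$, and again $\phi=0$.

In both cases $\eta_{U_0}=0$, and therefore $\eta=0$.
\end{proof}

\subsection{Realization}
Fix a nonzero object $B$ of $\D$, and put $R=\D(B,B)$. By Lemma \ref{objects}(2), for each $X\in\C$ we can choose
$$u_X\colon X\otimes B\to B,\qquad v_X\colon B\to X\otimes B,\qquad v_Xu_X=1 .$$
We take $u_\one=v_\one=1_B$. When $X\neq0$ and $[X\otimes B]=[B]$, we take $u_X$ to be invertible, as Lemma \ref{objects}(3) allows. For $x\in R$ and $\phi\colon X\to Y$, define
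\begin{align*}
\rho_X(x)&=u_X(1_X\otimes x)v_X,\\
\rho_\phi&=u_Y(\phi\otimes1_B)v_X,\\
J_{X,Y}&=u_{X\otimes Y}(1_X\otimes v_Y)v_X .
\end{align*}

\begin{lemma}\label{real}
These formulas define a realization of $\C$ on $R$. If $X\neq0$ and $[X\otimes B]=[B]$, then $\rho_X$ is unital.
\end{lemma}

\begin{proof}
Since $v_Xu_X=1$, each $\rho_X$ is an endomorphism of $R$, and $\phi\mapsto\rho_\phi$ is a linear functor. The last assertion is clear from $\rho_X(1)=u_Xv_X$.

We have
$$\rho_X\rho_Y(x)=u_X(1_X\otimes u_Y)(1_{X\otimes Y}\otimes x)(1_X\otimes v_Y)v_X .$$
So $J_{X,Y}$ is a natural isomorphism from $\rho_X\rho_Y$ to $\rho_{X\otimes Y}$, with inverse $u_X(1_X\otimes u_Y)v_{X\otimes Y}$. The two products $J_{X\otimes Y,Z}J_{X,Y}$ and $J_{X,Y\otimes Z}\,\rho_X(J_{Y,Z})$ both equal
$$u_{X\otimes Y\otimes Z}(1_{X\otimes Y}\otimes v_Z)(1_X\otimes v_Y)v_X .$$
Thus the functor is monoidal. It is exact because $\rho_X(1)R\cong\D(B,X\otimes B)$ and short exact sequences of $\M$ split in $\D$.

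Finally, $y\mapsto\tilde y=v_Yyu_X$ is a bijection from $\Hom(\rho_X,\rho_Y)$ onto the set of $\tilde y\in\D(X\otimes B,Y\otimes B)$ satisfying $\tilde y(1_X\otimes x)=(1_Y\otimes x)\tilde y$ for all $x\in R$. Such a $\tilde y$ extends uniquely to a natural transformation. Indeed, for each object $U$ choose $u\colon U\to B$ and $v\colon B\to U$ with $vu=1$, and put
$$\eta_U=(1_Y\otimes v)\,\tilde y\,(1_X\otimes u).$$
Naturality for $g\colon U\to U'$ follows by taking $x=u'gv$. By Lemma \ref{full}, $\tilde y=\phi\otimes1_B$ for a unique $\phi$. Hence the functor is fully faithful.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{general}
Let $G$ be a square matrix of ample objects of $\C$, and let $F$ be an irreducible graph with
$$\BF(F)\cong\coker(1-[T]),\qquad\det(F)=\det(1-[T]).$$
Then $\C$ has a realization on $L(F)$. If $\BF(F)=0$, the realization is unital. If $L(F)=L_n$ is given by the graph with one vertex, every $\rho_X$ is a direct summand of a unital endomorphism.
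\end{theorem}

\begin{proof}
By \eqref{inv} there is an isomorphism $\BF(E)\to\BF(F)$. By Lemma \ref{objects}(3), some nonzero object $B$ has a class which is sent to $[1]$. Then $\D(B,B)\cong L(F)$ by Lemma \ref{objects}(4) and Theorem \ref{flow}, and Lemma \ref{real} gives the realization.

If $\BF(F)=0$, then $[X\otimes B]=[B]$ for all $X$. In the last case $[B]$ generates the finite group $\BF(E)$. So there is $c\geq1$ such that $X'=X\oplus\one^{\oplus c}$ satisfies $[X'\otimes B]=[B]$. Then $\rho_X$ is a direct summand of the unital endomorphism $\rho_{X'}$.
\end{proof}

\section{Choice of the algebra}

By Theorem \ref{general}, what remains is a problem about integer matrices.

\subsection{Leavitt algebras}
For $L_n$ we need a cyclic cokernel and a negative determinant. Both can be achieved with $d=1$. We first find a projective object whose action on $\Gr(\C)$ involves only the Frobenius--Perron eigenvalue and its conjugates.

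\begin{lemma}\label{eigen}
There is an element of $K_0(\C)$ with all coordinates positive, such that right multiplication by it on $\Gr(\C)$ is a matrix $N$ with the following properties.
\begin{enumerate}
\item The nonzero eigenvalues $\theta_1,\dots,\theta_m$ of $N$ are simple roots of its characteristic polynomial.
\item Exactly one of them is a positive real number.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an ample object $P$. Let $M$ and $M'$ be the matrices of right multiplication by $P$ on $\Gr(\C)$ and on $K_0(\C)$. Both have positive entries by Lemma \ref{ample}. For both, $\FP$ is a positive eigenfunctional with eigenvalue $\lambda=\FP(P)$. By the Perron--Frobenius theorem, $\lambda$ is a simple root of both characteristic polynomials, and the corresponding spectral projection $\Pi_1$ of $M'$ has positive entries.

Let $\lambda_1=\lambda,\lambda_2,\dots,\lambda_m$ be the Galois conjugates of $\lambda$. They are nonzero, and they are also simple roots of both polynomials. Let $\Pi_i$ be the spectral projection of $M'$ for $\lambda_i$. Let $h\in\Z[x]$ be the product of the two characteristic polynomials, divided by the square of the minimal polynomial of $\lambda$. Then $h(\lambda_i)\neq0$ for all $i$. The matrices $h(M)$ and $h(M')$ vanish on all the other generalized eigenspaces.

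For a real polynomial $g$ of degree less than $m$, put
$$q(x)=x\,h(x)\,g(x),\qquad\theta_i=q(\lambda_i).$$
Consider the following conditions on $g$.
\begin{itemize}
\item[(a)] The $\theta_i$ are distinct and nonzero.
\item[(b)] $\theta_1>0$, and $\theta_i<0$ whenever $i>1$ and $\lambda_i$ is real.
\item[(c)] The vector $h(M')g(M')[P]=\sum_i\lambda_i^{-1}\theta_i\,\Pi_i[P]$ has positive coordinates.
\end{itemize}
They define an open cone. By interpolation, the $\theta_i$ can be prescribed arbitrarily, subject to compatibility with complex conjugation. Taking $\theta_1=1$ and the other $\theta_i$ small and generic with the required signs, we see that the cone is not empty. Hence it contains a polynomial $g$ with integer coefficients.

For this $g$, the vector in (c) lies in $K_0(\C)$. Its image in $\Gr(\C)$ is $q([P])$, so $N=q(M)$. The nonzero eigenvalues of $N$ are the $\theta_i$, and they are simple by (a). If $\lambda_i$ is not real, then $\theta_i$ is not real, because it differs from its complex conjugate by (a). So (2) follows from (b).
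\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $c\geq2$, let $G$ be the projective object whose class is $c$ times the element given by Lemma \ref{eigen}. It is ample, and $[T]=cN$. Therefore
$$\det(1-[T])=\prod_{i=1}^m(1-c\theta_i).$$
For large $c$ the positive eigenvalue contributes a negative factor. Each negative eigenvalue contributes a positive factor, and so does each pair of non-real eigenvalues. Hence the determinant tends to $-\infty$ as $c\to\infty$. We write it as $1-n$.

The characteristic polynomial of $N$ is a power of $x$ times $\varphi(x)=\prod_i(x-\theta_i)$. So $\varphi\in\Z[x]$, and its discriminant $\Delta$ is nonzero. Let $c$ be a large multiple of $\Delta$, and let $\ell$ be a prime. If $\ell$ divides $c$, then $1-cN$ is the identity modulo $\ell$. Otherwise $\varphi$ has no repeated root modulo $\ell$. Then the nonzero element $c^{-1}\in\mathbb{F}_\ell$ is at most a simple root of the characteristic polynomial of $N$. In either case $1-cN$ has corank at most one modulo $\ell$.

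It follows that the finite group $\coker(1-cN)$ is cyclic. Its order is $n-1$. Theorem \ref{general} now applies to the graph with one vertex and $n$ loops. Letting $c$ vary gives infinitely many $n$.
\end{proof}

\subsection{A universal algebra}
For $L_{2-}$ we need $1-[T]$ to have determinant $1$, and here we take $d=2$.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $P$ be ample, and let $z=[P]\in\Gr(\C)$. The unit object occurs at least twice as a composition factor of $P$, and so at least four times in $P^{\otimes2}$. Tensoring a composition series of $P^{\otimes2}$ with $P$ gives a filtration with projective quotients, which splits. Hence $P^{\otimes3}\cong P^{\oplus4}\oplus P'$ for a projective object $P'$.

The object $P''=P^{\oplus2}\oplus P'$ is ample and has class $z^3-2z$. Take
$$G=\begin{pmatrix}P^{\otimes2}&P''\\P&P^{\otimes2}\end{pmatrix}.$$
Then $1-[T]$ is right multiplication on $\Gr(\C)^2$ by
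$$\begin{pmatrix}1-z^2&2z-z^3\\-z&1-z^2\end{pmatrix}
=\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-z&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$
Each factor acts unipotently. So the determinant is $1$ and the cokernel is zero. Apply Theorem \ref{general} to the graph \eqref{splice}.
\end{proof}

\subsection{Cuntz algebras}
Theorem \ref{main3} follows from the next result, applied to the objects $G$ chosen in the proof of Theorem \ref{main1}.

\begin{proposition}\label{unitary}
In Theorem \ref{general}, suppose that $\C$ is a unitary fusion category. Then the realization on $L(F)$ can be chosen to extend to a unitary realization on $C^*(F)$.
\end{proposition}

\begin{proof}
The formula $[f]^*=[f^*]$ makes $\D$ a $*$-category in which $\tau_U$ is unitary. We take $P_v=S_v$ and $\gamma_v=1$, and choose the $f_e$ to be isometries with orthogonal ranges. Then $s_e^*$ is the adjoint of $s_e$, and Lemma \ref{leavitt} gives a $*$-isomorphism. The proof of Lemma \ref{objects} works with unitary equivalence in place of isomorphism. In particular we can take $v_X=u_X^*$. Then $\rho_X$ is a $*$-endomorphism, $\rho_{\phi^*}=\rho_\phi^*$, and $J_{X,Y}$ is unitary.

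As in the proof of Lemma \ref{objects}(4), every object admits a homogeneous isometry into $Q$. These isometries identify each $\D(U,V)$ with a subspace of $C^*(E)$, up to a shift of degree. Taking closures gives a C$^*$-category $\overline\D$. The gauge action on $C^*(E)$ gives contractive projections of $\overline\D(U,V)$ onto the closures $\overline\D_j(U,V)$, and an element is determined by its images under these projections. The functors $X\otimes-$ extend to $\overline\D$ by the universal property of $C^*(E)$. By Theorem \ref{flow}, $\overline\D(B,B)\cong C^*(F)$, compatibly with $\D(B,B)\cong L(F)$.

It remains to show that there are no new intertwiners. As in Lemma \ref{real}, an intertwiner gives a natural transformation $\eta$ from $X\otimes-$ to $Y\otimes-$ on $\overline\D$. We may assume that $\eta$ is homogeneous of degree $j$. Let $(a,b)$ be the lowest level of degree $j$. Let $\mathcal{F}_m\subset\D_j(X\otimes U_0,Y\otimes U_0)$ be the finite-dimensional space of elements of level $(a+m,b+m)$.

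Since $\C$ is semisimple, there is an isometry $w\colon U_0\to TU_0$ in $\M$. Define a contraction $\Psi$ on $\overline\D_j(X\otimes U_0,Y\otimes U_0)$ by
$$\Psi(x)=(1_Y\otimes w^*)\,\tau_{Y\otimes U_0}^{-1}\,x\,\tau_{X\otimes U_0}\,(1_X\otimes w).$$
It maps $\mathcal{F}_{m+1}$ into $\mathcal{F}_m$, and it fixes $\eta_{U_0}$ by naturality. Therefore
$$\operatorname{dist}(\eta_{U_0},\mathcal{F}_0)\leq\operatorname{dist}(\eta_{U_0},\mathcal{F}_m)\qquad\text{for all }m.$$
The right side tends to zero, so $\eta_{U_0}\in\mathcal{F}_0$. Every object is a direct summand of $U_0$ in $\D$, so all components of $\eta$ lie in $\D$. Lemma \ref{full} completes the proof.
\end{proof}

\section{Examples}

\subsection{Integral categories and the triplet algebras}
When the Frobenius--Perron dimensions are integers, the values of $n$ can be written down directly.

\begin{proposition}
Suppose that all objects of $\C$ have integer Frobenius--Perron dimension, and let $D=\FP(\C)$. Then $\C$ has a realization on $L_{cD}$ for every $c\geq2$.
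\end{proposition}

\begin{proof}
Let $P$ be the regular object, in which the projective cover of each simple object $S$ occurs $\FP(S)$ times. Then $\FP(P)=D$, and $[X][P]=\FP(X)[P]$ for all $X$ \cite[Section 6.1]{EGNO}. For $G=P^{\oplus c}$, the operator $[T]$ is $x\mapsto c\,\FP(x)[P]$. It has rank one and trace $cD$. So $\det(1-[T])=1-cD$, and the cokernel is cyclic, generated by $[P]$. Now apply Theorem \ref{general}.
\end{proof}

This covers the representations of any finite-dimensional quasi-Hopf algebra, with $D$ its dimension. The basic examples in logarithmic conformal field theory are the triplet algebras $\mathcal{W}_p$. Their module categories are equivalent to those of quasi-Hopf algebras of dimension $2p^3$ \cite{GN21}. Hence they are realized on $L_{2cp^3}$ for every $c\geq2$.

\subsection{The algebra $L_2$}
We first explain why $L_2$ is the only Leavitt algebra $L_n$ which could realize all complex fusion categories. A realization of a fusion category on $L_n$ makes its Grothendieck ring act on $K_0(L_n)=\Z/(n-1)$. For each prime $\ell$ dividing $n-1$, this gives a ring homomorphism $\Gr(\C)\to\mathbb{F}_\ell$.

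Let $q>\ell+1$ be a prime. The even part of the $SU(2)$ fusion category at level $q-2$ has Grothendieck ring $\Z[2\cos(2\pi/q)]$. A homomorphism from this ring to $\mathbb{F}_\ell$ would give a primitive $q$-th root of unity $\zeta\in\overline{\mathbb{F}}_\ell$ with $\zeta+\zeta^{-1}\in\mathbb{F}_\ell$. Then $\zeta^\ell=\zeta^{\pm1}$, so $q$ divides $\ell-1$ or $\ell+1$, which is impossible.

For $L_2$ we need $\det(1-[T])=-1$. This can often be arranged.

\begin{proposition}\label{L2}
Let $\C$ be a fusion category with $r$ simple objects. Suppose that $r$ is odd, or that right multiplication by some object $X$ has determinant $-1$ on $\Gr(\C)$. Then $\C$ has a unital realization on $L_2$.
\end{proposition}

\begin{proof}
In the first case take $d=3$ and $X=\one$. In the second take $d=2$. Let $N_X$ be the matrix of right multiplication by $X$, and let $P$ be ample.

Let $\Upsilon$ be the upper triangular $d\times d$ matrix with $\one$ on the diagonal and $P$ above it, and let $\Upsilon'$ be its transpose. All entries of $\Upsilon\Upsilon'$ are nonzero, and all but the last diagonal entry are ample. Since every object is projective, Lemma \ref{ample} shows that all entries of
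$$G=I\oplus(\Upsilon\Upsilon')^2\operatorname{diag}(X,\one,\dots,\one)$$
are ample. Here $I$ is the identity matrix, and the sum is taken entry by entry. We have
$$\det(1-[T])=(-1)^{dr}\det N_X=-1,$$
so Theorem \ref{general} applies.
\end{proof}

For example, consider the Haagerup--Izumi fusion rules for an abelian group $\Gamma$. The simple objects are $g$ and $g\rho$ for $g\in\Gamma$, and $\rho^2=1+\sum_gg\rho$. Right multiplication by $\rho$ has the block form
$$\begin{pmatrix}0&I\\I&*\end{pmatrix},$$
with determinant $(-1)^{|\Gamma|}$. So every such category with $|\Gamma|$ odd, unitary or not, has a unital realization on $L_2$. The case of the trivial group gives the Fibonacci and Yang--Lee categories.

\begin{remark}
The sign cannot always be changed by the choice of $G$. Suppose that $\Gr(\C)=\Z[\Z_2\times\Z_2]$ and that $1-[T]$ is invertible. Then the determinant of $1-[G]$ over this ring is a unit, and hence has the form $\pm g$ for a group element $g$. Each of these acts on $\Gr(\C)$ with determinant $+1$, so $\det(1-[T])=1$. Our construction therefore does not settle whether every finite tensor category has a realization on $L_2$. By Theorem \ref{main2}, a category without one would show that $L_2$ and $L_{2-}$ are not isomorphic.
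\end{remark}

\end{document}
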